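\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{A short proof of Liu's theorem on\\ matching polytopes and Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that the normalized volume of the matching polytope of a forest computes the dimension of its Specht module. The idea is to show at the same time that the Specht module consists of all polynomials of a given multidegree that vanish on certain linearly dependent configurations of vectors. This stronger statement follows from elementary linear algebra and one induction on the number of edges. The proof gives the dimension over every field.
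\end{abstract}

\section{Introduction}

Give each edge of a graph $G$ a nonnegative weight, allowing a total of at most 1 at each vertex. These weightings form the \emph{matching polytope} $M_G$. When $G$ has $n$ edges, its normalized volume is $V(G)=n!\cdot\vol(M_G)$.

A bipartite graph also determines a representation of the symmetric group $\Sigma_n$. Reading the two color classes as rows and columns turns the edges into the boxes of a diagram, whose Young symmetrizer generates the \emph{Specht module} $S^G$. Such modules are understood for Young diagrams \cite{James}, skew diagrams \cite{JamesPeel}, and percentage-avoiding diagrams \cite{ReinerShimozono}, but not in general. Liu \cite[Theorem 3.1]{Liu} discovered that $\dim S^G=V(G)$ for every forest $G$. Our purpose is to give a simpler proof of this theorem.

The inequality $\dim S^G\geq V(G)$ comes from a recurrence for the volume and a triangularity argument. We know of two earlier ways to obtain equality. The original one \cite{Liu} introduces a second recurrence, the leaf recurrence, and shows by a double induction that it characterizes $V$ when combined with a product formula and the values on stars. These properties are then verified for $\dim S^G$ using induced representations, a lemma of James and Peel \cite{JamesPeel}, and the lower bound. The other way is through Liu's later classification of completely branching diagrams \cite{LiuBranching}, which rests on a theory of multi-column Garnir relations.

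We replace these arguments by one direct upper bound, Proposition~\ref{upper}. The module $S^G$ is spanned by products of determinants, so it lies in a space $K^G$ of polynomials that vanish whenever certain vectors are linearly dependent. It is hard to see directly that the leading coefficient of an element of $S^G$ lies in a smaller Specht module. The corresponding statement for $K^G$ is easy, because a linear relation among vectors can be lifted to one more coordinate. A single induction then gives both $S^G=K^G$ and the dimension formula, without quoting any result from representation theory.

The volume recurrence and the lower bound are Liu's \cite[Propositions 2.6, 2.7, and 3.5]{Liu}, and we reprove them in a few lines each. The realization of Specht modules by determinants is classical (\cite[Chapter 8]{Fulton}; see \cite{Magyar} for general diagrams). What we add is the use of $K^G$ and the upper bound. The nearest precedents we know for this step concern partitions. James's kernel intersection theorem \cite{James} describes $S^\lambda$ by linear equations. Murai, Ohsugi, and Yanagawa \cite{MOY} reprove a theorem of Haiman and Woo on Specht ideals by passing a vanishing condition to the leading coefficient in the last variable.

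Section 2 contains the volume recurrence. Section 3 contains the proof of the theorem and two corollaries. Section 4 points out where the absence of cycles is needed.

\section{Matching polytopes}

This section expresses the volume for a forest in terms of the volumes for forests with one edge fewer.

Throughout, $G$ is a finite forest with edge set $E$ and $|E|=n$. Its vertices are colored black and white so that adjacent vertices have different colors, and $u\sim v$ denotes adjacency. Isolated vertices affect none of the objects below, so we discard them whenever they arise.

\begin{defn}
The \emph{matching polytope} of $G$ and its \emph{normalized volume} are
\[M_G=\Bigl\{y\in\RR_{\geq 0}^E \Bigm| \sum_{e\ni v}y_e\leq 1\text{ for every vertex }v\Bigr\},\qquad V(G)=n!\cdot\vol(M_G).\]
For the empty forest, $M_G$ is a point and $V(G)=1$.
\end{defn}

\begin{defn}
A \emph{matching} is a set $M$ of pairwise disjoint edges. The endpoints of these edges are called \emph{matched}. A matching is \emph{almost perfect} if each unmatched vertex is a leaf whose neighbor is matched.
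\end{defn}

This is a restatement of the definition in \cite{Liu}.

\begin{prop}\label{exists}
An almost perfect matching exists in any forest.
\end{prop}
\begin{proof}
Root each component and visit its vertices in order of increasing depth. Whenever the current vertex is unmatched and has a child, match it to one of its children. At the end, every vertex with a child is matched. Any other vertex is a leaf, and its parent is matched.
\end{proof}

\begin{prop}\label{volume}
If $n\geq 1$ and $M$ is an almost perfect matching of $G$, then
\[V(G)=\sum_{e\in M}V(G\backslash e).\]
\end{prop}
\begin{proof}
In the definition of $M_G$, only the inequalities at matched vertices are needed, since the one at an unmatched leaf follows from the one at its neighbor. The indicator vector $\chi_M$ of $M$ satisfies all the needed ones with equality.

For $e\in M$, let $Q_e$ be the part of $M_G$ where $y_e=\min_{e'\in M}y_{e'}$. These parts cover $M_G$ and overlap in measure zero. For $0\leq t<1$, a point $y$ with $y_e=t$ lies in $Q_e$ exactly when $y-t\chi_M$ is nonnegative and has sum at most $1-t$ at each matched vertex. Identifying $M_{G\backslash e}$ with the face $y_e=0$ of $M_G$, we see that this slice of $Q_e$ is $t\chi_M+(1-t)M_{G\backslash e}$. Hence
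\[\vol(Q_e)=\vol(M_{G\backslash e})\int_0^1(1-t)^{n-1}\,dt=\frac{V(G\backslash e)}{n!},\]
and we sum over $e\in M$.
\end{proof}

\section{Specht modules}

We now write $S^G$ as a space of polynomials, enclose it in the space $K^G$, and compare both spaces with the recurrence of Proposition~\ref{volume}.

A \emph{tableau} is a bijection $T\colon E\to\{1,\dots,n\}$. After numbering the edges, we may regard tableaux as the elements of $\Sigma_n$. Let $R_G$ be the group of permutations of $E$ that preserve the white endpoint of every edge, and let $C_G$ be the corresponding group for black endpoints.

\begin{defn}
The \emph{Specht module} of $G$ is $S^G=\CC[\Sigma_n]C(G)R(G)$, where
\[C(G)=\sum_{\sigma\in C_G}\sgn(\sigma)\sigma\quad\text{and}\quad R(G)=\sum_{\sigma\in R_G}\sigma.\]
\end{defn}

Attach to each white vertex $w$ a vector of variables $x_w=(x_{w,1},\dots,x_{w,n})$. We write edges with the white endpoint first, and let $P^G$ be the span of the monomials
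\[x^T=\prod_{wb\in E}x_{w,T(wb)}.\]
These are just the monomials $x_{w_1,1}\cdots x_{w_n,n}$ having degree $\deg(w)$ in $x_w$ for each $w$. Two tableaux give the same monomial exactly when they lie in the same coset $TR_G$. Therefore $TR(G)\mapsto x^T$ is an isomorphism $\CC[\Sigma_n]R(G)\to P^G$, where $\Sigma_n$ acts on the second subscripts. It sends $TC(G)R(G)$ to
\[\Delta_T=\sum_{\sigma\in C_G}\sgn(\sigma)x^{T\sigma}=\prod_{b\text{ black}}\det\bigl(x_{u,T(vb)}\bigr)_{u,v\sim b}.\]
From now on, we identify $S^G$ with the span of the $\Delta_T$.

\begin{defn}
Let $a=(a_u)$ be a family of vectors indexed by the white vertices. A \emph{relation at} a black vertex $b$ is an equation $\sum_u c_ua_u=0$ in which the scalars $c_u$ are not all zero, and $c_u=0$ unless $u\sim b$. Let $K^G$ be the space of all $f\in P^G$ such that $f(a)=0$ whenever the vectors $a_u\in\CC^n$ satisfy a relation at some black vertex.
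\end{defn}

A relation at $b$ makes the rows of the determinant indexed by $b$ linearly dependent. Thus $S^G\subseteq K^G$. We will prove Liu's theorem together with the reverse inclusion.

\begin{thm}\label{main}
For every forest $G$, we have $\dim S^G=V(G)$. Moreover, $S^G=K^G$.
\end{thm}

Suppose that $n\geq1$, and fix an almost perfect matching $M$. Direct the edges of $M$ from white to black and all other edges from black to white. Since $G$ has no cycles, its vertices can be totally ordered so that every edge points to its larger endpoint. In this order,
\begin{equation}\label{order}
\text{if $wb\in M$, then $w$ is the smallest neighbor of $b$,}
\end{equation}
because $w\to b\to u$ for every other neighbor $u$ of $b$.

Each $f\in P^G$ can be written uniquely as
\[f=\sum_{w\text{ white}}x_{w,n}f_w,\]
where $f_w$ involves no variable with second subscript $n$. Note that $f_w\in P^{G\backslash e}$ for any edge $e$ containing $w$. For a subspace $U\subseteq P^G$, define its space of \emph{leading coefficients} at $w$ by
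\[L_w(U)=\{f_w\mid f\in U,\text{ and $f_u=0$ for all white $u<w$}\}.\]
Imposing the conditions $f_w=0$ one at a time, in increasing order of $w$, gives a filtration of $U$ whose quotients are the $L_w(U)$. Hence
\begin{equation}\label{count}
\dim U=\sum_{w\text{ white}}\dim L_w(U).
\end{equation}

We first bound the leading coefficients of $S^G$ from below.

\begin{prop}\label{lower}
If $e=wb\in M$, then $S^{G\backslash e}\subseteq L_w(S^G)$.
\end{prop}
\begin{proof}
Extend a tableau $T'$ of $G\backslash e$ to a tableau $T$ of $G$ by setting $T(e)=n$. A variable $x_{u,n}$ occurs in $\Delta_T$ only in the determinant indexed by $b$, and only if $u\sim b$. By \eqref{order}, $(\Delta_T)_u=0$ for $u<w$. The variable $x_{w,n}$ is a diagonal entry of that determinant, and its cofactor is the determinant indexed by $b$ in $\Delta_{T'}$ (or 1, if $b$ is a leaf of $G$). So $(\Delta_T)_w=\Delta_{T'}$.
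\end{proof}

Next we bound the leading coefficients of $K^G$ from above.

\begin{prop}\label{upper}
Let $w$ be a white vertex. If $w$ lies in an edge $e\in M$, then $L_w(K^G)\subseteq K^{G\backslash e}$. If $w$ is unmatched, then $L_w(K^G)=0$.
\end{prop}
\begin{proof}
Take $f\in K^G$ with $f_u=0$ for all $u<w$. Suppose that vectors $a_u\in\CC^{n-1}$ satisfy a relation $\sum c_ua_u=0$ at a black vertex $b$ of $G$. We claim that
\begin{equation}\label{claim}
f_w(a)=0\quad\text{if $c_w=0$ or $wb\notin M$.}
\end{equation}

For any scalars $t_u$ with $\sum c_ut_u=0$, the vectors $(a_u,t_u)\in\CC^n$ satisfy the same relation. Evaluating $f$ on them gives $\sum t_uf_u(a)=0$. Consequently there is a scalar $\lambda$ such that
\[f_u(a)=\lambda c_u\quad\text{for all $u$.}\]
This proves \eqref{claim} when $c_w=0$. It remains to consider $c_w\neq0$, with $wb$ an edge outside $M$.
\begin{itemize}
\item Suppose $b$ is matched, say $vb\in M$. Then $v<w$ by \eqref{order}, so $f_v=0$. If $c_v\neq0$, this forces $\lambda=0$, so $f_w(a)=0$. If $c_v=0$, replace $a_w$ by $a_w-\varepsilon a_v$ and $c_v$ by $\varepsilon c_w$. We still have a relation at $b$, so by the case just treated, $f_w$ vanishes at the new point for all $\varepsilon\neq0$. Its value is a polynomial in $\varepsilon$, so it vanishes for $\varepsilon=0$ too.
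\item Suppose $b$ is unmatched. Then $b$ is a leaf, so the relation says that $a_w=0$. Also $w$ is matched along another edge, so $f_w$ is homogeneous of degree $\deg(w)-1\geq1$ in $x_w$. Thus $f_w(a)=0$.
\end{itemize}
This proves \eqref{claim}.

Now let $w$ lie in $e\in M$. A relation at $b$ for $G\backslash e$ is also one for $G$, and if $wb\in M$, then $wb=e$ and so $c_w=0$. By \eqref{claim}, $f_w\in K^{G\backslash e}$.

If instead $w$ is unmatched, then it is a leaf, so $f_w$ does not involve $x_w$. The equation $a_w=0$ is a relation at the neighbor of $w$, so by \eqref{claim}, $f_w(a)=0$ whenever $a_w=0$. Hence $f_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$. For $n=0$, we have $S^G=K^G=\CC$ and $V(G)=1$. For $n\geq1$, equation~\eqref{count} and Propositions~\ref{lower} and~\ref{upper} give
\[\sum_{e\in M}\dim S^{G\backslash e}\leq\dim S^G\leq\dim K^G\leq\sum_{e\in M}\dim K^{G\backslash e}.\]
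By induction, both outer sums equal $\sum_{e\in M}V(G\backslash e)$, which is $V(G)$ by Proposition~\ref{volume}.
\end{proof}

The same argument yields Liu's branching rule \cite[Corollary 3.8]{Liu} and shows that the ground field is immaterial.

\begin{cor}
If $n\geq1$ and $M$ is an almost perfect matching of the forest $G$, then the restriction of $S^G$ to $\Sigma_{n-1}$ is isomorphic to $\bigoplus_{e\in M}S^{G\backslash e}$.
\end{cor}
\begin{proof}
The maps $f\mapsto f_w$ commute with $\Sigma_{n-1}$, so the filtration of $S^G$ used in \eqref{count} consists of $\Sigma_{n-1}$-submodules. By the equalities just proved, its nonzero quotients are the $S^{G\backslash e}$ for $e\in M$. It splits by Maschke's theorem.
\end{proof}

\begin{cor}
For every forest $G$ and every field $F$, the module $F[\Sigma_n]C(G)R(G)$ has dimension $V(G)$.
\end{cor}
\begin{proof}
The proof of Theorem~\ref{main} applies word for word over any infinite field. Extending the field does not change the dimension of the span of the $\Delta_T$, so the result holds for finite fields as well.
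\end{proof}

\section{Conclusion}

The proof uses the absence of cycles twice: to find an almost perfect matching, and to find an order satisfying \eqref{order}. The second use is essential. The cycle of length 4 has a perfect matching but no such order, and for this graph $\dim S^G=2$ and $V(G)=4$, as noted in \cite{Liu}. Here $P^G$ has dimension 6, and $K^G$ consists of the polynomials whose coefficients sum to zero, so $\dim K^G=5$. The three numbers that agree for forests are therefore all different.

In this example, the elements of $S^G$ vanish to second order where the two vectors are dependent, which the definition of $K^G$ does not record. It is natural to ask for which other diagrams the Specht module can be recovered by prescribing orders of vanishing, and whether leading coefficients then give equally short proofs of the branching rules in \cite{LiuBranching}.

\end{document}
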